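\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}\newtheorem{dfn}{Definition}
\newcommand\trm[1]{{\bf\em #1}}
\newcommand\E{{\mathcal E}}\newcommand\W{\Omega}\newcommand\ph{\varphi}
\newcommand\T{{\mathbf T}}\newcommand\dd{{\mathbf d}}\newcommand\D{{\mathbf D}}
\newcommand\K{{\mathbf K}}\newcommand\m{{\mathbf m}}\newcommand\M{{\mathbf M}}
\newcommand\I{{\mathbf I}}\newcommand\ii{{\mathbf i}}\newcommand\St{{\mathbf S}}
\begin{document}
\title{Rarity, Sampling, Conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}\maketitle

\begin{flushright}Like doth quit like, and Measure still for Measure.\\
{\em -- William Shakespeare}\end{flushright}

\begin{abstract}\noindent Levin extended rarity (randomness deficiency) to
enumerable semimeasures and stated that enumerable concave operators do not
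increase it. I give a short proof, made of one sampling construction and three
elementary estimates.

The statement needs a correction. It holds when the tested object is a
sequence, a measure, or any semimeasure linear at the chosen resolution. Other
semimeasures must be coarse-grained before the operator acts: without this,
dropping every second digit is a counterexample. The same estimates give a
variant of rarity that agrees with Levin's on linear inputs and obeys his
inequality on all inputs.\end{abstract}

\section{Introduction}

An algorithm fed with coin flips may stop printing, so its output distribution
is in general only an enumerable semimeasure. Which outputs are typical for
such a distribution? Two algorithms generating the same semimeasure can map the
random sequences of \cite{ML} onto different sets \cite{BHPS}. Levin \cite{L12}
takes all generating algorithms together: an output is only as rare as the most
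typical coin flips that produce it. His main result, Theorem~1 (Randomness
Conservation), says of this rarity $\dd$ that
\[\dd^{A(E)}_{A(\mu)}(A(\ph))\le\dd^E_\mu(\ph)+O(1).\tag{$*$}\]
Here $A$ is an enumerable concave operator, $\mu$ is the assumed distribution,
$\ph$ is the tested one, and $E$ sets the resolution of the test.

The proof in \cite{L12} splits $A$ into three factors, using the Hahn--Banach
theorem, binary codes of measures, and a quantile transform. It then proves
conservation separately for products with coin flips and for deterministic
steps, passing a semimeasure and a resolution from each factor to the next. I
know of no other proof. The conservation laws of \cite{L84,g05,Ep,Ve} and the
very short one in \cite[sec.~3]{L22} concern differently defined quantities.

Here $A$ is left whole. I compose it with the generator of $\mu$ and sample the
result once, digit by digit. No factorization, codes of measures, or products
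of semimeasures are needed. The sampler is that of \cite[Th.~3.2]{ZL} with an
oracle; its proof is included. Splitting a test into disjoint pieces and
averaging out the coin flips are devices of \cite{L12}. The new element is an
intermediate quantity $H$, whose conservation is immediate. Like the rarity of
\cite{L22}, it adds up means taken term by term.

As printed, for all semimeasures $\ph$, inequality $(*)$ is false
(Proposition~\ref{no}). Theorem~\ref{main} bounds the output rarity for all
$A,\mu,E,\ph$, and the bound is $(*)$ whenever $\ph$ is linear on $E$.
Theorem~\ref{all} recovers $(*)$ for all $\ph$ by changing rarity on the
remaining ones. The last section checks that Levin's bounds on mutual
information survive the correction.

\section{Conventions and Background}

Put $\St=\{0,1\}^*$ and $\W=\{0,1\}^{\mathbb N}$. The uniform measure is
$\lambda$; interleaving identifies $\W^2$ with $\W$. The length of $x\in\St$ is
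$\|x\|$, and $\alpha_{[n]}$ is the first $n$ digits of $\alpha$. Sets also
denote their indicators, and a string $x$ also denotes its set of extensions.
Thus $fx$ is $f$ on that set and $0$ elsewhere.

$\E$ consists of the rational-valued functions on $\W$ that depend on finitely
many digits. For $E\subset\E$, its non-negative members form $E^+$, and the
suprema of its subsets form $\widetilde E$. A function $h\ge0$ is \trm{r.e.} if
it is the limit of a computable non-decreasing sequence in $\E^+$. The signs
$\prec,\succ,\asymp$ mean $\le,\ge,=$ up to additive constants. The letter $c$
stands for positive integer constants, not always the same, and
$\log^+a=\log_2\max\{1,a\}$.

The \trm{universal test} $\T$ is an r.e.\ function with $\lambda(\T)\le1$ such
that each r.e.\ $h\ge0$ of finite $\lambda$-mean is $O(\T)$. In particular,
\begin{equation}\label{avg}
\textstyle\int\T(\omega,\beta)\,d\lambda(\beta)\le c\,\T(\omega).
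\end{equation}

\section{Semimeasures, Operators, Sampling}

The next notions are those of \cite{L12}, restricted to $\E^+$. Adding
constants recovers them on $\E$.

\begin{dfn}\begin{enumerate}
\item A functional $\ph:\E^+\to[0,\infty)$ is \trm{concave} if
$\ph(rf+g)\ge r\ph(f)+\ph(g)$ for rational $r\ge0$. It is then monotone and
homogeneous. It is a \trm{semimeasure} if also $\ph(f+1)=\ph(f)+1$, and is
r.e.\ if its values are uniformly enumerable from below. Probability measures
are semimeasures, and so are points $\alpha:f\mapsto f(\alpha)$.
\item An \trm{operator} (normal and concave) is a map $V:\E^+\to\widetilde\E$
such that $f\mapsto V(f)(\omega)$ is a semimeasure for each $\omega$. It is
r.e.\ if $V(f)$ is r.e.\ uniformly in $f$.
\item A \trm{PCT} (partial continuous transformation) is a compact
$B\subset\W^2$ with non-empty sections $B(\omega)$. It acts as the operator
$B(f)(\omega)=\min_{B(\omega)}f$. It is r.e.\ if its open complement is
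enumerable; by compactness its operator is then r.e.
\end{enumerate}\end{dfn}

An algorithm printing digits is an r.e.\ PCT: $B(\omega)$ is the set of
extensions of what it prints on $\omega$.

Below, $\ph$ is any concave functional. For $0\le h\in\widetilde\E$ put
$\ph(h)=\sup\{\ph(f):h\ge f\in\E^+\}$. Then
\begin{equation}\label{lim}
f_n\in\E^+,\ f_n\uparrow h\quad\Longrightarrow\quad\ph(f_n)\uparrow\ph(h).
\end{equation}
Indeed, if $h\ge f\in\E^+$ and $0<r<1$, compactness gives $rf\le f_n$ for large
$n$. Operators extend to such $h$ pointwise. They act on functionals by
$V(\ph):f\mapsto\ph(V(f))$ and compose by $VA:f\mapsto V(A(f))$. By \eqref{lim}
both operations preserve enumerability and, with monotone convergence,
\begin{equation}\label{comp}
V(\lambda)\le\mu\quad\Longrightarrow\quad(VA)(\lambda)\le A(\mu).
\end{equation}

Coin flips can simulate any operator, exactly on strings and from below on
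other functions:

\begin{lem}\label{smp} From an r.e.\ operator $V$ one can construct an r.e.\
PCT $B$ with $\int B(f)(\omega,\beta)\,d\lambda(\beta)\le V(f)(\omega)$ for all
$\omega$ and $f\in\E^+$, with equality for $f\in\St$. In particular,
$B(\lambda)\le V(\lambda)$.\end{lem}

\begin{proof} From $\omega$ compute dyadic $g^n_x\ge0$ with
$g^n_x\uparrow V(x)(\omega)$, equal to $1$ for empty $x$ and to $0$ for
$\|x\|>n$. Going toward the root, raise each $g^n_x$ to $g^n_{x0}+g^n_{x1}$ if
it is smaller. This keeps the listed properties, as $V(x)\ge V(x0)+V(x1)$.

At stage $n$, going from the root, choose clopen sets $O^n_x\supset O^{n-1}_x$
of measure $g^n_x$, with $O^n_{x0},O^n_{x1}$ disjoint and inside $O^n_x$. There
is room to enlarge the two old sets in this way, since
$g^n_{x0}+g^n_{x1}\le g^n_x$. The strings $x$ with $\beta\in\bigcup_nO^n_x$
form a chain, and $B$ prints its digits. This gives the equality for strings.

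Any $f\in\E^+$ is a finite sum $\sum r_xx$, where $r_x\ge0$ is $\min_xf$ less
the minimum on the parent of $x$ (less $0$ at the root). Telescoping along the
printed chain gives $B(f)=\sum r_xB(x)$. Its mean over $\beta$ is
$\sum r_xV(x)\le V(f)$.\end{proof}

\section{Rarity}

\subsection{Coarse Graining}

Take a subtree of $\St$ in which each node has two children or none. Its nodes
of length $n$ and its shorter leaves form a partition $P_n$ of $\W$. The
functions in $\E$ constant on the cells of some $P_n$ form a \trm{space}
$E$.\footnote{As in \cite{L12}, another fixed recursive tree of clopen sets
generating $\E$ may replace $\St$. In Lemma~\ref{smp} one then sums over all
children of a node.} Define
\[\ph^E(f)=\inf_n\sum_{x\in P_n}\ph(fx).\]
These sums do not increase with $n$. So $\ph^E\le\ph$ is concave, and it is
linear on $E$, i.e., additive on $E^+$. On $E^+$ it majorizes every concave
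$\psi\le\ph$ linear on $E$, since there $\psi(f)=\sum_{x\in P_n}\psi(fx)$. Thus
on $E^+$, which by \eqref{lim} is all that matters below, it is Levin's coarse
graining. It equals $\ph$ there if $\ph$ is linear on $E$.

\begin{dfn}[\cite{L12}]\label{rar} For a PCT $B$ let
$t^E_B=\sup\{f\in E^+:B(f)\le\T\}$. A \trm{generator} for an r.e.\ semimeasure
$\mu$ is an r.e.\ PCT $B$ with $B(\lambda)\le\mu$. Fix a \trm{universal}
generator $U_\mu$: for each generator $B$, some $c$ gives
$t^E_{U_\mu}\le c\,t^E_B$ for all $E$. Put
\[t^E_\mu=t^E_{U_\mu},\qquad\T^E_\mu(\ph)=\ph^E(t^E_\mu),\qquad
\dd^E_\mu(\ph)=\log^+\T^E_\mu(\ph).\]
For an operator $A$ let $A(E)=\{f\in\E:A(f)\in\widetilde E\}$.\end{dfn}

Levin's rounding and factor $2$ change $\dd$ by $O(1)$. The existence of
$U_\mu$ is reproved in Proposition~\ref{uni}. Rarity is defined only for
spaces, and $A(E)$ need not be one. So I allow any space $F\subset A(E)$, which
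includes $F=A(E)$ whenever that is a space.

\subsection{Conservation}

For an operator $V$ and any set $E\subset\E$ take the supremum over finite
lists
\[H^E_V(\ph)=\sup\Big\{\sum_i\ph(f_i):\ f_i\in E^+,\ \sum_iV(f_i)\le\T\Big\}.\]
In the next three lemmas $E$ is a space.

\begin{lem}\label{low} $\ph^E(t^E_B)\le c\,H^E_V(\ph)$ for $V,B$ as in
Lemma~\ref{smp} and $c$ as in \eqref{avg}.\end{lem}

\begin{proof} By \eqref{lim} it suffices to bound $\ph^E(h)$, where $h$ is the
maximum of finitely many $f_j\in E^+$ with $B(f_j)\le\T$. Let $x$ range over a
partition $P_n$ on whose cells all $f_j$ are constant. Each $hx$ is below some
$f_j$, so $B(hx)\le\T$. An output of $B$ fits in at most one cell, so
$\sum B(hx)\le\T$. As $hx$ is a multiple of $x$, averaging over $\beta$ gives
$\sum V(hx)\le c\,\T$. Hence
$\ph^E(h)\le\sum\ph(hx)\le c\,H^E_V(\ph)$.\end{proof}

\begin{lem}\label{mid} $H^{A(E)}_{VA}(A(\ph))\le H^E_V(\ph)$ for all operators
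$V,A$.\end{lem}

\begin{proof} Let $f_i\in A(E)^+$ and $\sum V(A(f_i))\le\T$. As $E$ is closed
under $\max$, there are $h_{i,n}\in E^+$ with $h_{i,n}\uparrow A(f_i)$. Then
$\sum_iV(h_{i,n})\le\T$, so $\sum_i\ph(h_{i,n})\le H^E_V(\ph)$. Apply
\eqref{lim}.\end{proof}

\begin{lem}\label{up} $H^E_U(\ph)\le\ph(t^E_U)$ for each PCT $U$.\end{lem}

\begin{proof} Let $f_i\in E^+$, $\sum U(f_i)\le\T$, and $f=\sum f_i$. For a
cell $x$ on which all $f_i$ are constant, $U(fx)=\sum U(f_ix)\le\T$, so
$fx\le t^E_U$. Such cells cover $\W$. Hence $f\le t^E_U$ and
$\sum\ph(f_i)\le\ph(f)\le\ph(t^E_U)$.\end{proof}

\begin{thm}[Randomness Conservation]\label{main} For each r.e.\ operator $A$
and r.e.\ semimeasure $\mu$ there is a $c$ such that, for all $\ph$ and all
spaces $E$ and $F\subset A(E)$,
\[\T^F_{A(\mu)}(A(\ph))\le c\,\ph(t^E_\mu).\]
Consequently, with constants depending only on $A,\mu$:
\begin{enumerate}
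\item[(a)] $\dd^F_{A(\mu)}(A(\ph))\prec\dd^E_\mu(\ph)$ for all $\ph$ linear on
$E$, including all points and measures;
\item[(b)] $\dd^F_{A(\mu)}(A(\ph^E))\prec\dd^E_\mu(\ph)$ for all $\ph$.
\end{enumerate}\end{thm}

\begin{proof} Let $U=U_\mu$ and take $B$ from Lemma~\ref{smp} for $V=UA$. By
\eqref{comp}, $B$ is a generator for $A(\mu)$, so $t^F_{A(\mu)}=O(t^F_B)$
uniformly in $F$. Lemmas \ref{low}, \ref{mid}, \ref{up}, in this order, give
\[(A(\ph))^F(t^F_B)\le c\,H^F_{UA}(A(\ph))\le c\,H^E_U(\ph)
\le c\,\ph(t^E_\mu).\]
In case (a), $\ph(t^E_\mu)=\ph^E(t^E_\mu)$. For (b), apply the bound to $\ph^E$
in place of $\ph$.\end{proof}

\subsection{Non-linear Inputs}

The hypothesis in (a) cannot be dropped:

\begin{prp}\label{no} Inequality $(*)$ fails for $\mu=\lambda$, $E=\E$, a total
computable $A:\W\to\W$, and a computable semimeasure $\ph$.\end{prp}

\begin{proof} Let $A(\alpha,\beta)=\alpha$, so $A(\lambda)=\lambda$ and
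$A(\E)=\E$. Let $z=000\ldots$ and
\[\ph(f)=\tfrac12\min_\beta f(z,\beta)+\tfrac12\lambda(f).\]
For $\|x\|\ge2$ the first term of $\ph(fx)$ vanishes, so $\ph^\E=\lambda/2$.
The identity is a generator for $\lambda$, so $t^\E_\lambda=O(\T)$. Thus
$\dd^\E_\lambda(\ph)$ is finite.

But $A(\ph)$ is a measure with an atom at $z$. The r.e.\ function
$\sum_nn\,U_\lambda(0^n)$ has mean at most $\sum n2^{-n}$, so is $\le c\,\T$.
Hence $t^\E_\lambda(z)\ge n/c$ for all $n$, and
$\dd^\E_\lambda(A(\ph))=\infty$.\end{proof}

Coarse graining discards the mass that never settles on a cell, and $A$ can
make that mass settle. The step of \cite{L12} that fails is
$(A(\ph))^F\le A(\ph^E)$, in the first line of the proof of its Lemma~3.
Whenever that step is valid, $(A(\ph))^F\le(A(\ph^E))^F$ on $F^+$, and so (b)
gives $(*)$.

To have $(*)$ for all $\ph$, one can keep the unsettled mass by using $H$
itself. Let $\K(V)$ be the least length of a prefixless program enumerating
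$V$. First, universality holds with explicit constants. The construction is
Levin's; I add the details of the enumeration.

\begin{prp}\label{uni} Each r.e.\ semimeasure $\mu$ has a generator $U$ with
$t^E_U\le c\,2^{\K(B)}t^E_B$ for all its generators $B$ and all spaces
$E$.\end{prp}

\begin{proof} Let a program $p$ remove rectangles $x\times y$ from $\W^2$ one
at a time. Allow a removal only after verifying two conditions on the clopen
set $C$ it would leave. First, $C$ is a PCT. Second, $\lambda(C(s))$ is $0$ or
$<2\mu(s)$ for each union $s$ of $k$-bit strings, where $k$ is the largest
$\|y\|$ so far. The limit $C_p$ is an r.e.\ PCT, and $C_p=B$ if $p$ enumerates
a generator $B$.

By compactness, $\lambda(C_p(s))\le2\mu(s)$ for all clopen $s$. Write
$f\in\E^+$ as $\sum r_js_j$ with $r_j\ge0$ and nested $s_j$. Then
$C_p(f)=\sum r_jC_p(s_j)$, so $C_p(\lambda)\le2\mu$ on $\E^+$.

Set $U(0p\omega)=C_p(\omega)$, with output $\W$ on other inputs. If $\min f=0$,
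then $\lambda(U(f))=\sum_p2^{-\|p\|-1}\lambda(C_p(f))\le\mu(f)$; adding
constants covers all $f$. Finally, $\sum_p2^{-\|p\|}\T(0p\omega)$ is r.e.\ with
finite mean. So $U(f)\le\T$ implies $C_p(f)\le c\,2^{\|p\|}\T$.\end{proof}

For any set $E\subset\E$ let
$\D^E_\mu(\ph)=\inf_V\,(\K(V)+\log^+H^E_V(\ph))$, over r.e.\ operators $V$ with
$V(\lambda)\le\mu$.

\begin{thm}\label{all} For each r.e.\ operator $A$ and r.e.\ semimeasure $\mu$,
uniformly in all $\ph$ and spaces $E$,
\[\D^{A(E)}_{A(\mu)}(A(\ph))\prec\D^E_\mu(\ph),\qquad
\D^E_\mu(\ph^E)\asymp\dd^E_\mu(\ph),\qquad\D^E_\mu(\mu)\asymp0.\]
So $\D\succ\dd$, and $\D\asymp\dd$ on all $\ph$ linear on $E$.\end{thm}

\begin{proof} The first claim is Lemma~\ref{mid}, with \eqref{comp} and
$\K(VA)\prec\K(V)$. In the second, $\prec$ is Lemma~\ref{up} for $U_\mu$ and
$\ph^E$. For $\succ$, use Lemma~\ref{low} for $\ph^E$ and
Proposition~\ref{uni}, noting that $\K(B)\prec\K(V)$ in Lemma~\ref{smp}. For
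the third, let $V(f)$ be the constant $\mu(f)$; then
$H^E_V(\mu)\le\inf\T\le1$.\end{proof}

\section{Bounds on Information}

Let $\M$ be an r.e.\ semimeasure that majorizes all others on $\E^+$ up to
constant factors. Let $\M\otimes\M$ be the infimum of $\rho\otimes\sigma$ over
probability measures $\rho,\sigma\ge\M$. It is r.e.\ by compactness. Its value
on $f(\alpha)g(\beta)$, for $f,g\ge0$, is $\M(f)\M(g)$ by Hahn--Banach. Levin
defines
\[\I(\alpha:\beta)=\dd^\E_{\M\otimes\M}((\alpha,\beta)),\qquad
\ii(\alpha:\beta)=\sup_{x\in\mathbb N}\,(\K(x)-\K(x|\alpha)-\K(x|\beta)).\]
Here $\K$ is prefix complexity; put $\m=2^{-\K}$. I use two standard facts. Up
to constant factors, $\m(x)$ and $\m(x|\alpha)$ majorize the r.e.\ functions
whose sums over $x$ are bounded. Also
$\T(\omega)=\Theta(\sup_n2^n\m(\omega_{[n]}))$ \cite{g80}.

The following bounds, and the ideas of their proofs, are from
\cite[sec.~6]{L12}. They use conservation only for points, so
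Theorem~\ref{main}(a) suffices.

\begin{prp} (1) $\I(\alpha:\beta)\succ\ii(\alpha:\beta)$ for all
$\alpha,\beta$.

(2) Fix an r.e.\ PCT $W$ and a bound on $\T(\alpha'),\T(\beta')$. If
$W(\alpha')=\{\alpha\}$ and $W(\beta')=\{\beta\}$, then
$\I(\alpha:\beta)\prec\ii(\alpha':\beta')$. In particular, $\I\asymp\ii$ on
sequences of bounded $\lambda$-rarity.\end{prp}

\begin{proof} (1) Let $F$ be the space with leaves $s_x=0^x1$, and
$w_x=\m(x|\alpha)\m(x|\beta)$. Take the r.e.\ operator
$A(f)=\min f+\sum_xw_x(\min_{s_x}f-\min f)$ and $\nu=A(\M\otimes\M)$. The r.e.\
numbers $\M(\m(x|\cdot))$ have sum $\le1$, so their squares $\nu(s_x)$ are
$\le c\,4^{-\|p\|}$ for a shortest program $p$ for $x$.

For each program $p$ with output $x$, enumerate the open set $U_\nu(s_x)$ while
its measure stays $\le c\,4^{-\|p\|}$. Call the result $O_p$. The r.e.\
function $\sum_p2^{\|p\|}O_p$ has finite mean, so
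$2^{\K(x)}U_\nu(s_x)=O(\T)$. Thus $2^{\K(x)}s_x=O(t^F_\nu)$ and
$2^{\K(x)}w_x=O(\T^F_\nu(A(\ph)))$ for the point $\ph=(\alpha,\beta)$. Apply
Theorem~\ref{main}(a) with $E=\E$.

(2) Take $k$ with $W(\lambda)\le2^k\M$. Let $W'(0^k\omega)=W(\omega)$, with
output $\W$ on other inputs. Then $W'$ is a generator for $\M$. Integrating one
input at a time shows that $W'\times W'$ is a generator for $\M\otimes\M$. So,
with $h_n=(\alpha'_{[n]},\beta'_{[n]})$,
\[2^{\I(\alpha:\beta)}=O(\T(0^k\alpha',0^k\beta'))=O(\sup_n4^n\m(h_n)).\]
The r.e.\ function $\sum_{n,v}2^n\m((\omega_{[n]},v))$ has mean $\le1$, so is
bounded by a constant at $\omega=\alpha'$. Enumerating its terms up to that
bound gives $2^n\m(h_n)=O(\m(h_n|\alpha'))$. The same holds for $\beta'$.
Multiplying, $4^n\m(h_n)=O(\m(h_n|\alpha')\m(h_n|\beta')/\m(h_n))
=O(2^{\ii(\alpha':\beta')})$.\end{proof}

\begin{thebibliography}{99}\itemsep0pt
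\bibitem[BHPS 17]{BHPS} Laurent Bienvenu, Rupert H\"olzl, Christopher P.
Porter, Paul Shafer. 2017. Randomness and Semimeasures. {\em Notre Dame J.
Formal Logic}, {\bf 58}/3. arXiv:1310.5133.
\bibitem[Epstein 13]{Ep} Samuel Epstein. 2013. Randomness Conservation over
Algorithms. arXiv:1307.3184.
\bibitem[G\'acs 80]{g80} Peter G\'acs. 1980. Exact Expressions for Some
Randomness Tests. {\em Z. Math. Logik Grundlagen Math.}, {\bf 26}:385--394.
\bibitem[G\'acs 05]{g05} Peter G\'acs. 2005. Uniform Test of Algorithmic
Randomness over a General Space. {\em Theor. Comp. Sci.}, {\bf 341}:91--137.
\bibitem[Levin 84]{L84} Leonid A. Levin. 1984. Randomness Conservation
Inequalities; Information and Independence in Mathematical Theories.
{\em Information and Control}, {\bf 61}/1:15--37.
\bibitem[Levin 12]{L12} Leonid A. Levin. 2012. Enumerable Distributions,
Randomness, Dependence. arXiv:1208.2955. Cited as revised in 2021.
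\bibitem[Levin 22]{L22} Leonid A. Levin. 2022. Set Theory in the Foundation of
Math; Internal Classes and External Sets. arXiv:2209.07497. Cited as revised.
\bibitem[Martin-L\"of 66]{ML} Per Martin-L\"of. 1966. The Definition of Random
Sequences. {\em Information and Control}, {\bf 9}:602--619.
\bibitem[Vereshchagin 19]{Ve} Nikolay Vereshchagin. 2019. Proofs of
Conservation Inequalities for Levin's Notion of Mutual Information of 1974.
arXiv:1911.05447.
\bibitem[ZL 70]{ZL} Alexander K. Zvonkin, Leonid A. Levin. 1970. The Complexity
of Finite Objects and the Development of the Concepts of Information and
Randomness by Means of the Theory of Algorithms. {\em Russian Math. Surveys},
{\bf 25}/6:83--124.
\end{thebibliography}
\end{document}
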